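\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\ham{\operatorname{ham}}
\def\adj{\operatorname{adj}}
\def\ModP{\mathrm{Mod}_p\mathrm{P}}
\def\shP{\#\mathrm{P}}

\title{The $c_2$ invariant of Feynman graphs and Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the computational complexity of the $c_2$ invariant of
primitive Feynman graphs. For every prime $p$, the number of Hamiltonian
cycles of a directed graph with in- and out-degrees at most two is realized
modulo $p$, up to sign, as the $c_2$ invariant of a primitive graph of
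valence at most five, constructed in polynomial time. It follows that the
nonvanishing of $c_2$ at $p$ is $\ModP$-complete, and that computing $c_2$
is $\shP$-hard when $p$ is part of the input. The proof uses position space
Feynman rules in characteristic $p$, and a chain of subgraphs whose transfer
operator is a symmetrizer.
\end{abstract}

\maketitle

\section{Introduction}

The period of a primitive Feynman graph $\Gamma$ is an integral over a chain
in the complement of the hypersurface defined by its Kirchhoff polynomial
$\Psi_\Gamma$, see \cite{BEK}. Much of what is known about these
hypersurfaces has been found by counting their points over finite fields.
Kontsevich asked whether the number of points over $\F_q$ is a polynomial in
$q$. This holds for small graphs \cite{Ste} and fails in general \cite{BeBro}.
The number of points is always divisible by $q^2$, and Schnetz \cite{Sch1} and
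Brown and Schnetz \cite{BS1} singled out the next term,
$$ \#\{\Psi_\Gamma=0\}(\F_q)\equiv c_2^{(q)}(\Gamma)\, q^2 \pmod{q^3}, $$
as the part of the count most closely tied to the period. This
{\em $c_2$ invariant\/} led to the discovery of K3 surfaces and modular forms
in $\phi^4$ theory (\cite{BS1}, \cite{BS2}).

A large part of its usefulness comes from the fact that it is far easier to
compute in practice than the full point count. It can be simplified by
denominator reduction \cite{BS1} and by quadratic denominator reduction
\cite{Sch2}. At a prime it is a single coefficient of a polynomial, which can
be computed by transfer matrices on recursive families of graphs
(\cite{Yeats}, \cite{ChY}) and by the Martin recursion on $\phi^4$ graphs
\cite{PY}. Each of these methods either applies to special graphs or has no
known polynomial bound on its running time. This leaves the question whether,
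for a fixed prime, the invariant can be computed in polynomial time. To our
knowledge the answer was not known for any prime. It does not follow from the
universality theorem of \cite{BeBro}, which inverts $q$ and uses graphs that
are far from primitive. Moreover, coefficients of this kind can become easy
modulo $p$: by a theorem of Glynn \cite{Gly}, the permanent obtained by
repeating all rows and columns of a matrix $p-1$ times reduces to a power of
the determinant, up to sign.

In this paper we show that the problem is hard at every prime. Our main
result, Theorem~\ref{mainthm}, associates to a prime $p$ and a directed graph
$D$ with in- and out-degrees at most two a primitive graph $\Gamma(D,p)$, of
valence at most five, such that
$$ c_2^{(p)}(\Gamma(D,p)) \equiv -\ham(D) \pmod p, $$
where $\ham(D)$ is the number of directed Hamiltonian cycles. The construction
takes time polynomial in $p$ and in the size of $D$. In
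Corollary~\ref{hardcor} we deduce that deciding whether $c_2^{(p)}\neq 0$ is
$\ModP$-complete. Thus the point count of a primitive graph hypersurface,
which is trivial modulo $p^2$, is already hard modulo $p^3$. We do not settle
the more restrictive case of $\phi^4$ theory, where the valence is at most
four.

We begin, in \S\ref{c2Sec}, by recalling the coefficient formula for $c_2$ and
some of its consequences. In \S\ref{RulesSec} we rewrite it as a Feynman
integral in position space, with integration replaced by extraction of a
coefficient. Each vertex then carries a $2\times 2$ matrix. In
\S\ref{NetSec} we describe an operation that replaces a trivalent vertex of a
zigzag graph by a network, inside which all these matrices may be taken of
rank one. The operation multiplies $c_2$ by a scalar that depends only on the
network.

For suitable networks this scalar is a sum over the ways of distributing $p-1$
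units among the arcs leaving each vertex of $D$. When $p=2$, this leads
directly to Hamiltonian cycles. For odd $p$, the main difficulty is to remove
the terms in which the units are shared between two arcs. We do this in
\S\ref{ChainSec}, by finding a network whose transfer operator is a Cauchy
kernel for Jack polynomials, and showing that a power of this operator is a
symmetrizer. The pieces are assembled in \S\ref{HamSec}.

\section{Graph hypersurfaces and the $c_2$ invariant}\label{c2Sec}

The material in this section is essentially known, see \cite{Sch1},
\cite{BS1}, \cite{BSY}, \cite{PY}. We include proofs in the form and
generality in which we use it.

\subsection{Point counts and deletion--contraction}

The Kirchhoff polynomial of a connected graph $\Gamma$ is
$$ \Psi_\Gamma=\sum_T\prod_{e\notin T} t_e, $$
where $T$ ranges over the spanning trees. We write $[f_1,\dots,f_k]$ for the
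number of common zeros over $\F_q$ of the polynomials $f_i$, in the affine
space of the relevant edge variables. If $\Gamma$ is connected and has at
least three vertices, then $q^2$ divides $[\Psi_\Gamma]$, see \cite{BS1}. One
sets
$$ c_2^{(q)}(\Gamma)=[\Psi_\Gamma]/q^2 \in \Z/q\Z . $$

A connected graph with vertex set $V$ is {\em log divergent\/} if it has
$2|V|-2$ edges. It is {\em primitive\/} if, in addition, every set $U$ of
vertices with $2\le |U|<|V|$ spans at most $2|U|-3$ edges. We only consider
log divergent graphs with $|V|\ge 4$.

Suppose that $\Gamma$ has $n$ edges and that $e$ is neither a bridge nor a
loop. Solving $\Psi_\Gamma=t_e\Psi_{\Gamma\smallsetminus e}+\Psi_{\Gamma/e}=0$
for $t_e$ gives the deletion--contraction relation (\cite{Ste}, \cite{AluMa})
$$ [\Psi_\Gamma]=q^{n-1}-[\Psi_{\Gamma\smallsetminus e}]
+q\,[\Psi_{\Gamma\smallsetminus e},\Psi_{\Gamma/e}]. $$
If $\Gamma$ has at least three vertices, it follows that
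\begin{equation}\label{delcon}
[\Psi_{\Gamma\smallsetminus e},\Psi_{\Gamma/e}]\equiv 0 \pmod q .
\end{equation}

\subsection{A coefficient formula}

From now on $p$ is a prime and
$$ r=p-1. $$
Polynomials have coefficients in $\F_p$ unless we say otherwise. We use freely
the identities $r!=-1$, $\binom rk=(-1)^k$ and $(-1)^r=1$ in $\F_p$. For a
polynomial $f$ and a set of variables $x=(x_1,\dots,x_m)$, we write
$$ \int_x f = \text{the coefficient of $(x_1\cdots x_m)^r$ in $f$}. $$
This is a polynomial in the remaining variables. Recall that, if $f$ is a
polynomial in $m$ variables of degree at most $m(q-1)$, then the sum of its
values over $\F_q^m$ is $(-1)^m$ times the coefficient of
$(x_1\cdots x_m)^{q-1}$.

We say that $(\Gamma,v)$ is {\em admissible\/} if $\Gamma$ is simple and log
divergent, $v$ is a trivalent vertex, and $H=\Gamma-v$ is connected. The edge
counts show that every primitive graph is simple and has such a vertex. Let
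$a,b,c$ be the neighbors of $v$, in any order, and put
$$ T_H=\sum_T\prod_{e\in T}x_e, \qquad \Phi=\sum_F\prod_{e\in F}x_e . $$
Here $T$ ranges over the spanning trees of $H$, and $F$ over the spanning
forests with two components, one containing $a$ and the other containing $b$
and $c$.

\begin{prop}\label{coeffprop}
If $(\Gamma,v)$ is admissible and $q=p^s$, then
\begin{equation}\label{coeff}
c_2^{(q)}(\Gamma)\equiv -\Big(\int_x (T_H\,\Phi)^r\Big)^{s} \pmod p .
\end{equation}
\end{prop}

\proof
Let $f_0=\Psi_H$ and $f_a=\sum_F\prod_{e\notin F}t_e$, with $F$ as above.
Define $f_b$ and $f_c$ by permuting $a,b,c$, and define $f_{abc}$ using the
forests with three components separating $a,b,c$. Denote by $t_a,t_b,t_c$ the
variables of the edges at $v$, and by $e_2$ the second elementary symmetric
polynomial. Then
$$ \Psi_\Gamma=f_0\,e_2(t_a,t_b,t_c)+t_a(f_b+f_c)+t_b(f_a+f_c)
+t_c(f_a+f_b)+f_{abc}. $$
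The all minors matrix tree theorem \cite{Cha} and Jacobi's identity for minors
of the Laplacian give
$$ f_0f_{abc}=(f_a+f_b)(f_a+f_c)-f_a^2=e_2(f_a,f_b,f_c). $$
Hence $f_0\Psi_\Gamma=e_2(f_0t_a+f_a,f_0t_b+f_b,f_0t_c+f_c)$. Moreover, at a
point where $f_0=f_a+f_b=0$ one has $f_a=f_b=0$, and likewise for the other
pairs.

Fix the variables of $H$. Since $e_2$ has $q^2$ zeros in $\F_q^3$, the
equation $\Psi_\Gamma=0$ has exactly $q^2$ solutions $(t_a,t_b,t_c)$, except
over the locus $Z=\{f_0=f_a=f_b=f_c=0\}$, where it has $0$ or $q^3$. Thus
$c_2^{(q)}(\Gamma)\equiv-\#Z \pmod q$. On $\{f_0=f_a=0\}$ we have $f_bf_c=0$,
so
$$ [f_0,f_a]=[f_0,f_a+f_b]+[f_0,f_a+f_c]-\#Z . $$
The first two terms on the right vanish modulo $q$, by \eqref{delcon} applied
to $H$ with an additional edge $ab$ or $ac$. Therefore
$c_2^{(q)}(\Gamma)\equiv[f_0,f_a]\pmod q$.

Modulo $p$, this number is the sum of the values of
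$(1-f_0^{q-1})(1-f_a^{q-1})$. Put $\ell=|V|-1\ge 3$. There are $2\ell-3$
variables, and $f_0$, $f_a$ have degrees $\ell-2$, $\ell-1$. So the sum is
minus the coefficient of $\prod t_e^{q-1}$ in $g^{q-1}$, where $g=f_0f_a$.

Now $g^{q-1}=g(t)^r\,g(t^p)^{q/p-1}$. The exponents occurring in $g^r$ lie
between $0$ and $2r$, and $r$ is the only such exponent congruent to $-1$
modulo $p$. By induction on $s$, the coefficient equals $(\int g^r)^s$.
Finally, passing to complements of edge sets gives
$\int g^r=\int(T_H\Phi)^r$.
\endproof

For the relation between $c_2^{(q)}$ and $c_2^{(p)}$, see also \cite{EY}.
Notice that the coefficient in \eqref{coeff} counts the tuples consisting of
$r$ trees and $r$ forests, of the types above, which together cover every edge
of $H$ exactly $r$ times. We call these {\em covering tuples}.

\subsection{Subdivergences and zigzag graphs}

\begin{lem}\label{subdiv}
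If $(\Gamma,v)$ is admissible and $\Gamma$ is not primitive, then
$c_2^{(p)}(\Gamma)=0$.
\end{lem}

\proof
We may assume that covering tuples exist. Choose a minimal set $U$, with
$2\le|U|<|V|$, that spans at least $2|U|-2$ edges.

Suppose first that $v\notin U$. Each member of a covering tuple has at most
$|U|-1$ edges within $U$. Counting edges shows that equality holds throughout,
so each member restricts to a spanning tree of the induced graph $K=H[U]$.

Suppose next that $v\in U$. By minimality $a,b,c\in U$. The set
$U'=U\smallsetminus\{v\}$ spans at least $2|U'|-3$ edges. The trees have at
most $|U'|-1$ edges within $U'$, and the forests have at most $|U'|-2$. Again
equality must hold, and the remaining edges of each member form a spanning
tree of $K=H/U'$.

In both cases $K$ has $k\ge2$ vertices and $2k-2$ edges. The $2r$ spanning
trees of $K$ can be replaced by any others that cover each edge of $K$ exactly
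$r$ times. So the number of covering tuples is a multiple of $\int T_K^{2r}$.
In $\F_p$ this equals $\sum_x T_K(x)^{2r}=\sum_x T_K(x)^r$, which is zero
because $\deg T_K<2k-2$.
\endproof

For $n\ge3$, the {\em zigzag graph\/} $Z_n$ has vertices $0,\dots,n$ and edges
$\{i,i+1\}$, $\{i,i+2\}$ and $\{0,n\}$. We also let $\Gamma_0$ be the graph
obtained by gluing two copies of $K_4$ along an edge and then deleting that
edge. It has six vertices and ten edges, its valences are $3$ and $4$, and it
contains no $K_4$. Hence it is primitive.

\begin{lem}\label{examples}
We have $c_2^{(p)}(Z_n)=-1$ and $c_2^{(p)}(\Gamma_0)=0$.
\end{lem}

\proof
For $Z_3=K_4$ there is exactly one covering tuple. For $n\ge4$ take $v=0$ and
$(a,b,c)=(2,1,n)$. Every forest contains $\{1,3\}$ and omits $\{1,2\}$, so
every tree in a covering tuple does the opposite. Deleting the vertex $1$
gives a bijection with the covering tuples of the zigzag on the vertices
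$1,\dots,n$, for $v=1$ and $(a,b,c)=(2,3,n)$. The first claim follows by
induction.

In $\Gamma_0$, take for $v$ and $a$ two adjacent trivalent vertices. Then $a$
is isolated in every forest, so every tree in a covering tuple contains $ab$
and $ac$. The coefficient in \eqref{coeff} becomes
$\int(T_{K_4\smallsetminus e}T_{K_4/e})^r$. This is
$-[\Psi_{K_4\smallsetminus e},\Psi_{K_4/e}]$ modulo $p$, which vanishes by
\eqref{delcon}.
\endproof

\section{Feynman rules in characteristic $p$}\label{RulesSec}

\subsection{Position space}

Versions of the $c_2$ invariant in momentum space and in position space were
studied in \cite{BSY} and \cite{Dor}. We need a version expressed as a single
coefficient. It follows from Glynn's identity \cite{Gly}: for an $n\times n$
matrix $M$,
\begin{equation}\label{glynn}
\int_u\prod_{i=1}^n (Mu)_i^{\,r}=\det(M)^r .
\end{equation}
To see this, note that $GL_n(\overline{\F}_p)$ acts on the top degree part of
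$\overline{\F}_p[u]/(u_1^p,\dots,u_n^p)$, which is a line. It acts by a
character that agrees with $\det^r$ on diagonal matrices, and the identity
follows by Zariski density. Factoring a binary quadratic form into linear
forms gives in particular, for odd $p$,
\begin{equation}\label{disc}
\int_t(\alpha t^2+\beta t+\gamma)^r=(\beta^2-4\alpha\gamma)^{r/2}.
\end{equation}

\begin{prop}\label{position}
Let $(\Gamma,v)$ be admissible. Attach to each vertex $i$ of $H$ a $2\times2$
matrix $X_i$ of independent variables, except that $X_a=0$, $(X_b)_{12}=0$ and
$(X_c)_{21}=0$. Then
\begin{equation}\label{poseq}
c_2^{(p)}(\Gamma)=-\int_X\ \prod_{\{i,j\}\in E(H)}\det(X_i-X_j)^r .
\end{equation}
\end{prop}

\proof
Let $M=\sum_e x_e\,\alpha_e\beta_e^{\mathsf T}$ be an $n\times n$ matrix. We
claim that, for $0\le k_e\le r$, the coefficient of $\prod x_e^{k_e}$ in
$\det(M)^r$ is
\begin{equation}\label{detcoeff}
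(-1)^n\int_{u,u'}\prod_e\frac{(\alpha_e\cdot u)^{k_e}
(\beta_e\cdot u')^{k_e}}{k_e!}.
\end{equation}
By \eqref{glynn}, it equals $\int_{u'}\prod_e(\beta_e\cdot u')^{k_e}$ times
the coefficient of $\prod y_e^{k_e}$ in $\prod_i(\sum_e\alpha_{ei}y_e)^r$. By
the multinomial theorem the latter coefficient is
$(r!)^n\int_u\prod_e\big((\alpha_e\cdot u)^{k_e}/k_e!\big)$. This proves the
claim.

The polynomial $T_H$ is the determinant of the weighted Laplacian of $H$ with
row and column $a$ removed. Up to sign, $\Phi$ is its determinant with rows
$a,b$ and columns $a,c$ removed \cite{Cha}. Apply \eqref{detcoeff} to the
first with variables $u,u'$ and exponents $k_e$, and to the second with
variables $w,w'$ and exponents $r-k_e$. The variables of removed rows and
columns are set to zero. After summation over $k_e$, the edge $e=\{i,j\}$
contributes
$$ -\big((u_i-u_j)(u'_i-u'_j)+(w_i-w_j)(w'_i-w'_j)\big)^r . $$
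The sizes of the two determinants differ by one, and $H$ has an odd number of
edges, so the signs cancel. Now put
$X_i=\left(\begin{smallmatrix}u_i&w_i\\-w'_i&u'_i\end{smallmatrix}\right)$
and use Proposition~\ref{coeffprop}.
\endproof

In computing \eqref{poseq} we may discard every term divisible by the $p$-th
power of a variable that has not yet been integrated. We write $\doteq$ for
equality modulo such terms. For $k>r$, the coefficient $\binom kr y^{k-r}$ of
$x^r$ in $(x+y)^k$ is either zero or divisible by $y^p$. Hence
\begin{equation}\label{transl}
\int_x f(x+y)\doteq\int_x f(x).
\end{equation}

\subsection{Rank one matrices and trivalent vertices}

We use the standard spinor parametrization
$X=\lambda\tilde\lambda^{\mathsf T}$ of singular $2\times2$ matrices, where
$\lambda$ and $\tilde\lambda$ are column vectors of variables. Write
$$ \langle A,B\rangle=\det(A+B)-\det A-\det B . $$

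\begin{lem}\label{nulllem}
For every polynomial $f$ in a $2\times2$ matrix $X$,
\begin{equation}\label{null}
\int_X\det(X)^rf(X)=\int_{\lambda,\tilde\lambda}
f(\lambda\tilde\lambda^{\mathsf T}).
\end{equation}
For every form $g$ of degree $r$ in $\lambda$,
\begin{equation}\label{repro}
\int_\lambda\det(\mu,\lambda)^r g(\lambda)=g(\mu).
\end{equation}
\end{lem}

\proof
We have $\det(X)^r=\sum_{k=0}^r(X_{11}X_{22})^{r-k}(X_{12}X_{21})^{k}$. So the
left side of \eqref{null} is the sum of the coefficients in $f$ of the
monomials $(X_{11}X_{22})^{k}(X_{12}X_{21})^{r-k}$. These are exactly the
monomials that specialize to
$(\lambda_1\lambda_2\tilde\lambda_1\tilde\lambda_2)^r$. The same expansion of
the determinant verifies \eqref{repro} on monomials.
\endproof

Define a polynomial, of degree $r$ in each of two matrices $A$ and $B$, by
\begin{equation}\label{Ydef}
Y(A,B)=\int_{\lambda,\tilde\lambda}
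\langle\lambda\tilde\lambda^{\mathsf T},A\rangle^r\,
\langle\lambda\tilde\lambda^{\mathsf T},B\rangle^r .
\end{equation}

\begin{lem}\label{trivalent}
A trivalent vertex contributes
$$ \int_X\prod_{i=1}^3\det(X-X_i)^r\doteq Y(X_1-X_3,X_2-X_3). $$
For odd $p$ one has
$Y(A,B)=(\langle A,B\rangle^2-4\det A\det B)^{r/2}$, and for $p=2$ one has
$Y(A,B)=\langle A,B\rangle$.
\end{lem}

\proof
Translate $X$ by $X_3$ using \eqref{transl}, and apply \eqref{null}. For
$X=\lambda\tilde\lambda^{\mathsf T}$ we have
$\det(X-A)=\det A-\langle X,A\rangle$. Only the terms of degree $2r$ in $X$
contribute, and this gives the first formula.

Next, $\langle X,A\rangle=\tilde\lambda^{\mathsf T}\adj(A)\lambda$. Hence
\eqref{glynn} gives
$$ Y(A,B)=\int_\lambda\det\big(\adj(A)\lambda,\adj(B)\lambda\big)^r . $$
The determinant is a binary quadratic form in $\lambda$, of discriminant
$\langle A,B\rangle^2-4\det A\det B$. For odd $p$ we conclude by \eqref{disc}.
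For $p=2$ the integral is the middle coefficient of the form, whose square is
the discriminant.
\endproof

\section{Networks and insertions in graphs}\label{NetSec}

\subsection{Networks and their kernels}

\begin{defn}
A network $\cN$ consists of a finite set of nodes, a set of two-element sets
of nodes called links, and a multiset of three-element sets of nodes called
triples. Its excess is
$$ \#\text{links}+\#\text{triples}-\#\text{nodes}. $$
\end{defn}

To each node $i$ we attach two vectors $\lambda_i,\tilde\lambda_i$ of
variables, and we write $\int_i$ for $\int_{\lambda_i,\tilde\lambda_i}$. Put
$$ X_i=\lambda_i\tilde\lambda_i^{\mathsf T},\qquad
[ij]=\det(\lambda_i,\lambda_j),\qquad
s_{ij}=\langle X_i,X_j\rangle
=\det(\lambda_i,\lambda_j)\det(\tilde\lambda_i,\tilde\lambda_j). $$
A polynomial has {\em degree $k$ at $i$\/} if it is homogeneous of degree $k$
both in $\lambda_i$ and in $\tilde\lambda_i$. The integral $\int_i$ only sees
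the part of degree $2r$ at $i$.

The weight of a link $\{i,j\}$ is $\det(X_i-X_j)^r=s_{ij}^r$. The weight of a
triple $\{i,j,k\}$ is $Y_{ijk}=Y(X_i-X_k,X_j-X_k)$. By Lemma~\ref{trivalent}
this is $s_{ij}+s_{ik}+s_{jk}$ for $p=2$, while for odd $p$ it is
\begin{equation}\label{kallen}
Y_{ijk}=\big(s_{jk}^2-2(s_{ij}+s_{ik})s_{jk}+(s_{ij}-s_{ik})^2\big)^{r/2}.
\end{equation}
In both cases it is symmetric in $i,j,k$. The weight of a network is the
product of the weights of its links and triples.

\begin{lem}\label{rules}
The following rules hold.
\begin{enumerate}
\item If $f(j)$ has degree $r$ at $j$, then $\int_j s_{ij}^r f(j)=f(i)$.
\item The part of $Y_{ijk}$ of degree $r$ at $i$ is
$\sum_{m=0}^r s_{ij}^m s_{ik}^{r-m}$.
\item For odd $p$, the part of $Y_{ijk}^2$ of degree $r$ at $i$ is
$(s_{ij}s_{ik})^{r/2}s_{jk}^r$.
\end{enumerate}
\end{lem}

\proof
The first rule is \eqref{repro}, applied twice. For the second, set $s_{jk}=0$
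to obtain $(s_{ij}-s_{ik})^r$. For the third, apply \eqref{disc} to the
quadratic polynomial in $s_{jk}$ that appears in \eqref{kallen}. Its
discriminant is $16s_{ij}s_{ik}$, and $16^{r/2}=1$.
\endproof

Suppose that some nodes of a network are designated as {\em ports}. The
{\em kernel\/} of the network is obtained by taking the part of the weight
that has degree $r$ at every port, and integrating over all other nodes. If
the network is attached to a larger one by exactly one further link at each
port, and in no other way, then its weight may be replaced by its kernel.
Indeed, that link supplies exactly $r$ of the required degree $2r$.

\subsection{Inserting a network in a zigzag graph}

Let $\cN$ be a network of excess $-1$, with $\nu$ nodes and two ports $o,w$.
We build a graph $\Gamma_\cN$ as follows.
\begin{itemize}
\item Start from $Z_n$, with $n=\nu+6$, and delete the trivalent vertex $n-1$.
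Its neighbors were $n$, $n-2$ and $n-3$.
\item Add the nodes as new vertices, and join them by a perfect matching to
the vertices $3,\dots,n-4$.
\item Add an edge for each link. For each triple, add a trivalent vertex
adjacent to its three nodes.
\item Add a trivalent vertex adjacent to $o$, $n-2$, $n$, and another adjacent
to $w$, $n-3$, $n$.
\end{itemize}

\begin{prop}\label{insertion}
The pair $(\Gamma_\cN,0)$ is admissible. If every node lies in at most three
links and triples altogether, then $\Gamma_\cN$ has valence at most five. If
the kernel of $\cN$ is $C\,s_{ow}^r$ with $C\in\F_p$, then
$$ c_2^{(p)}(\Gamma_\cN)=-C . $$
\end{prop}

\proof
Consider the number of edges minus twice the number of vertices. A node with
its matching edge contributes $-1$ to it, and a link or a trivalent vertex
contributes $+1$. The added part therefore contributes $-1+2=1$, as did the
deleted vertex. So $\Gamma_\cN$ is log divergent. The other conditions for
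admissibility, and the bound on the valence, are clear from the construction.

We compare the expressions \eqref{poseq} for $\Gamma_\cN$ and for $Z_n$, with
$v=0$ and the same ordering of its neighbors $1,2,n$. Call a variable
{\em old\/} if it belongs to a vertex common to the two graphs, and put
$A=X_{n-2}-X_n$ and $B=X_{n-3}-X_n$. In $Z_n$, the vertex $n-1$ contributes
$Y(A,B)$. By Lemma~\ref{examples}, it suffices to show that the new vertices
of $\Gamma_\cN$ together contribute $C\,Y(A,B)$.

First integrate over the vertices added for the triples and over the last two
vertices, using Lemma~\ref{trivalent}. We are left with $\nu$ factors from the
matching edges, $\nu-1$ factors from the links and triples, and the two
factors
\begin{equation}\label{ends}
Y(X_o-X_n,A)\,Y(X_w-X_n,B).
\end{equation}
At this stage the matrices of the nodes are still generic. Each of the
$2\nu+1$ factors is homogeneous of degree $2r$, and integration over the nodes
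lowers the degree by $4r\nu$. So only the terms of degree $2r$ in the old
variables contribute.

Every term of \eqref{ends} already has degree at least $2r$ in the old
variables, and the part of degree $2r$ is $Y(X_o,A)Y(X_w,B)$. We may therefore
set the old variables to zero in all the other factors. The matching edge at a
node $i$ then contributes $\det(X_i)^r$, and \eqref{null} replaces $X_i$ by
$\lambda_i\tilde\lambda_i^{\mathsf T}$. The links and triples now give the
weight of $\cN$. Since $\det X_o=\det X_w=0$, the last two factors become
$\langle X_o,A\rangle^r\langle X_w,B\rangle^r$, which has degree $r$ at each
port. The total contribution is
$$ \int_o\int_w C\,s_{ow}^r\,\langle X_o,A\rangle^r\langle X_w,B\rangle^r
=C\int_o\langle X_o,A\rangle^r\langle X_o,B\rangle^r=C\,Y(A,B), $$
by Lemma~\ref{rules}(1) and \eqref{Ydef}.
\endproof

\section{Chains of networks}\label{ChainSec}

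By Lemma~\ref{rules}(2), a triple divides the exponent $r$ between two nodes
in all possible ways. The purpose of this section is to build a network that
keeps only the two extreme terms. Gadgets whose size depends on $p$ and which
simplify modulo $p$ are a familiar tool in counting complexity, see for
instance \cite{BW} and \cite{GS}.

\subsection{A transfer operator}

In this subsection $p$ is odd, and $d=r/2$. Let $\cA$ be the network with
ports $1,2,3,4$, two further nodes $y,z$, no links, and the four triples
$$ \{1,y,4\},\qquad\{2,z,4\},\qquad\{3,y,z\},\qquad\{3,y,z\}. $$
Its excess is $-2$. Put
$$ \kappa=\big([13][14][23][24]\big)^d , $$
and let $\tilde\kappa$ be the same polynomial in the $\tilde\lambda_i$.

\begin{lem}\label{kernelA}
The kernel of $\cA$ is $\kappa\,\tilde\kappa$.
\end{lem}

\proof
By Lemma~\ref{rules}, the part of the weight of degree $r$ at the ports
$1,2,3$ is
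$$ \sum_{j,k=0}^r s_{1y}^j\,s_{14}^{r-j}\,s_{2z}^k\,s_{24}^{r-k}\,
(s_{3y}s_{3z})^d\,s_{yz}^r . $$
The degrees at $y$ and $z$ equal $2r$ only for $j=k=d$, and then the degree at
the port $4$ is $r$. Integration over $z$ substitutes $y$ for $z$ and leaves
$(s_{1y}s_{14}s_{2y}s_{24})^d s_{3y}^r$. Integration over $y$ then gives
$(s_{13}s_{14}s_{23}s_{24})^d$.
\endproof

Let $W$ be the space of binary forms of degree $r$ over $\F_p$, with the
perfect pairing $(f,g)\mapsto\int_\lambda fg$. The polynomial $\kappa$ is the
kernel of the operator $K$ on $W\otimes W$ given by
$$ (Kf)(\lambda_1,\lambda_2)=\int_{\lambda_3,\lambda_4}\kappa\cdot
f(\lambda_3,\lambda_4). $$
Write $W\otimes W=S\oplus\Lambda$ for the decomposition into symmetric and
antisymmetric polynomials.

\begin{lem}\label{invertible}
The operator $K$ vanishes on $\Lambda$ and is an automorphism of $S$.
\end{lem}

\proof
The polynomial $\kappa$ lies in $S\otimes S$, so $K$ vanishes on $\Lambda$ and
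has image in $S$. It remains to show that $\kappa$ has full rank as an element
of $S\otimes S$. Set $\lambda_1=(1,z_1)$, $\lambda_2=(1,z_2)$,
$\lambda_3=(w_1,1)$ and $\lambda_4=(w_2,1)$, so that
$$ \kappa=\prod_{i,j=1}^2(1-z_iw_j)^d . $$
In the basis of monomial symmetric polynomials, the matrix of $\kappa$ is
block diagonal, with one block for each total degree $k$, $0\le k\le2r$.
Inverting all the variables identifies the blocks of degrees $k$ and $2r-k$.
So we may assume $k\le r$.

Since $(1-t)^d\equiv(1-t)^{-1/2}$ modulo $(p,t^p)$, the block of degree $k$ is
the reduction modulo $p$ of the corresponding block of the series
$\prod(1-z_iw_j)^{-1/2}$, which has $p$-integral coefficients. The Cauchy
identity for Jack polynomials with parameter $2$ (\cite{Mac}, VI.10) states
that, over $\Q$,
$$ \prod_{i,j}(1-z_iw_j)^{-1/2}=\sum_\mu b_\mu P_\mu(z)P_\mu(w),\qquad
b_\mu=\prod_{s\in\mu}\frac{2a(s)+l(s)+1}{2a(s)+l(s)+2}. $$
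Here $a(s)$ and $l(s)$ are the arm and leg lengths of the box $s$, and the
$P_\mu$ are unitriangular with respect to the monomial symmetric polynomials.
The determinant of our block is therefore the reduction of the product of the
numbers $b_{(k-j,j)}$, for $0\le j\le k/2$. Explicitly,
$$ b_{(k-j,j)}=\beta_j\,\beta_{k-2j}\prod_{a=k-2j}^{k-j-1}\frac{2a+2}{2a+3},
\qquad \beta_m=\prod_{a=0}^{m-1}\frac{2a+1}{2a+2}. $$

All the integers in these fractions are positive and less than $2p$, so we
need only count the occurrences of $p=2d+1$. Put $t=k-d$. The factor $p$ does
not occur in $\beta_j$, because $j\le d$. It occurs in the numerator of
$\beta_{k-2j}$ exactly when $2j\le t-1$. It occurs in the denominator of the
last product exactly when $t+1\le 2j\le 2t$.

If $t\le0$, neither condition ever holds. If $1\le t\le d$, then $t\le k/2$,
and each condition holds for exactly $\lceil t/2\rceil$ values of $j$ in the
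allowed range. Thus the product of the $b_{(k-j,j)}$ is a $p$-adic unit.
\endproof

\begin{prop}\label{power}
For $m=p^2(p-1)$, the operator $K^m$ is the projection onto $S$ along
$\Lambda$. Its kernel polynomial is
$$ \tfrac12\,\varepsilon,\qquad\text{where}\quad
\varepsilon=[13]^r[24]^r+[14]^r[23]^r . $$
\end{prop}

\proof
We first show that the eigenvalues of $K$ lie in $\F_p$. The pairing on $W$ is
the reduction of the $SL_2$-invariant pairing over $\Z_{(p)}$ in which
$\lambda_{1}^k\lambda_{2}^{r-k}$ and $\lambda_{1}^{r-k}\lambda_{2}^k$ pair to
$(-1)^k/\binom rk$; here $\lambda_1,\lambda_2$ denote the two coordinates of
$\lambda$. The polynomial $\kappa$ is defined over $\Z$ and is invariant.
Hence $K$ lifts to a $p$-integral equivariant endomorphism of
$$ \operatorname{Sym}^r\Q^2\otimes\operatorname{Sym}^r\Q^2
=\bigoplus_{j=0}^r\operatorname{Sym}^{2j}\Q^2 . $$
This lift acts by a rational scalar on each summand, so its characteristic
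polynomial splits over $\Z_{(p)}$.

By Lemma~\ref{invertible}, $K^{p-1}$ is then unipotent on $S$. Since
$\dim S\le p^2$, the operator $K^m$ is the identity on $S$. By \eqref{repro},
the two terms of $\varepsilon$ represent the identity and the exchange of the
two factors of $W\otimes W$.
\endproof

Let $\cA^m$ be the chain of $m$ copies of $\cA$, in which the ports $3,4$ of
each copy are linked to the ports $1,2$, respectively, of the next. It has
excess $-2$, and four remaining ports which we again call $1,2,3,4$. By
Lemma~\ref{rules}(1), linking two copies composes their operators, separately
in the variables $\lambda$ and $\tilde\lambda$. We obtain the following.

\begin{cor}\label{chain}
For $m=p^2(p-1)$, the kernel of $\cA^m$ is
$\frac14\,\varepsilon\,\tilde\varepsilon$.
\end{cor}

\subsection{Filters}

A {\em filter\/} is a network with a port $o$ and two distinguished nodes
$y,z$, called {\em inlets}, defined as follows.
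\begin{itemize}
\item For $p=2$, it has two nodes, $y=z$ and $o$, joined by a link.
\item For odd $p$, add to the chain of Corollary~\ref{chain} three nodes
$x,y,z$, the triple $\{x,y,z\}$, and the links $\{x,1\}$, $\{y,3\}$,
$\{z,4\}$. Take for $o$ the port $2$ of the chain.
\end{itemize}
In both cases the excess is $-1$. Put $\gamma=1$ for $p=2$, and $\gamma=1/4$
for odd $p$.

\begin{prop}\label{filter}
Let $f(y)$ and $g(z)$ have degrees $k$ and $l$ at $y$ and $z$, with
coefficients independent of the nodes of the filter. Multiply the weight of
the filter by $f(y)g(z)$, take the part of degree $r$ at $o$, and integrate
over all the other nodes of the filter. The result is
$$ \begin{cases}\gamma\,f(o)\,g(o)&\text{if $(k,l)=(r,0)$ or $(0,r)$,}\\
0&\text{otherwise.}\end{cases} $$
\end{prop}

\proof
For $p=2$ this is Lemma~\ref{rules}(1). Let $p$ be odd. By
Corollary~\ref{chain}, integration over the nodes of the chain other than $o$
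gives $\frac14\varepsilon\tilde\varepsilon$, where now
$$ \varepsilon=[xy]^r[oz]^r+[xz]^r[oy]^r . $$
This has degree $r$ at each of $x,y,z$. So the triple contributes
$\sum_j s_{xy}^{r-j}s_{xz}^j$, and the degrees at $y$ and $z$ force $j=k$ and
$k+l=r$. By \eqref{repro}, and because $[yy]=[zz]=0$,
$$ \int_{\lambda_x}\varepsilon\,[xy]^{r-k}[xz]^k=
\begin{cases}[yz]^r[oz]^r&\text{if $k=r$,}\\
[yz]^r[oy]^r&\text{if $k=0$,}\\
0&\text{if $0<k<r$.}\end{cases} $$
The same formula holds for $\tilde\lambda_x$, with the same value of $k$. For
$k=r$ we are left with
$$ \tfrac14\int_y\int_z s_{yz}^r\,s_{oz}^r\,f(y)\,g(z)=\tfrac14 f(o)\,g(o), $$
since $g$ has degree zero. The case $k=0$ is symmetric.
\endproof

\section{Hamiltonian cycles and complexity}\label{HamSec}

\subsection{The graph associated to a directed graph}

Directed graphs are assumed to have no loops and no repeated arcs.

\begin{thm}\label{mainthm}
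There is an algorithm that takes a prime $p$ and a directed graph $D$ with in-
and out-degrees at most two, runs in time polynomial in $p$ and in the size of
$D$, and produces a primitive graph $\Gamma(D,p)$ of valence at most five such
that
\begin{equation}\label{maineq}
c_2^{(p)}(\Gamma(D,p))\equiv-\ham(D)\pmod p .
\end{equation}
\end{thm}

\proof
If some vertex of $D$ has in-degree or out-degree zero, then $\ham(D)=0$ and
we return $\Gamma_0$. Otherwise all these degrees are $1$ or $2$. We may
replace a vertex by a directed path, with the incoming arcs at its start and
the outgoing arcs at its end, without changing $\ham(D)$. So we can assume
that the number $N$ of vertices is divisible by $p-1$. Fix a vertex $v_0$.

We construct a network $\cN$. For each vertex $v$ of $D$, take a filter with
port $o_v$, and one further node $w_v$. Assign the first arc entering $v$ to
the inlet $y$ of this filter, and the second, if there is one, to the inlet
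$z$. Denote by $i(e)$ the inlet assigned to the arc $e$. Then add the
following.
\begin{itemize}
\item The link $\{w_v,i(e)\}$, if $e$ is the only arc leaving $v$.
\item The triple $\{w_v,i(e),i(e')\}$, if two arcs $e,e'$ leave $v$.
\item The link $\{o_v,w_v\}$, if $v\ne v_0$.
\end{itemize}
The ports of $\cN$ are $o=o_{v_0}$ and $w=w_{v_0}$. Its excess is
$-N-N+N+(N-1)=-1$. It has $O(p^3N)$ nodes, and each lies in at most three
links and triples altogether.

We now compute its kernel. The link or triple that joins $w_v$ to the inlets
must contribute degree $r$ at $w_v$. By Lemma~\ref{rules}(2), it contributes
the sum of the products
$$ \prod_{e\text{ leaving }v}s_{w_v,i(e)}^{\,k_e} $$
over all choices of nonnegative integers $k_e$ with sum $r$.

Fix such a choice at every vertex, and apply Proposition~\ref{filter} to each
filter, taking the constant function $1$ at an unused inlet. The result
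vanishes unless, at each vertex, one entering arc has $k_e=r$ and the other,
if any, has $k_e=0$. The surviving choices therefore correspond to the
coverings $C$ of the vertices of $D$ by disjoint directed cycles. Since
$\gamma^N=1$, the term of $C$ is
$$ \prod_{(u,v)\in C}s_{w_u,o_v}^{\,r}\ \prod_{v\ne v_0}s_{o_v,w_v}^{\,r}. $$

It remains to integrate over $o_v$ and $w_v$ for $v\ne v_0$, which we do by
Lemma~\ref{rules}(1). A cycle of $C$ that avoids $v_0$ gives a closed chain of
links, and this reduces to a factor $s_{ii}^r=0$. The cycle through $v_0$
gives an open chain, which reduces to $s_{ow}^r$. Thus the kernel of $\cN$ is
$\ham(D)\,s_{ow}^r$. By Proposition~\ref{insertion}, the graph $\Gamma_\cN$
has valence at most five and $c_2^{(p)}(\Gamma_\cN)=-\ham(D)$.

Finally, we test whether $\Gamma_\cN$ is primitive. This holds exactly when,
after the deletion of any one edge, every set of $k\ge2$ vertices spans at most
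$2k-3$ edges. That condition can be checked in polynomial time \cite{LS}. If
$\Gamma_\cN$ is primitive, we return it. If it is not, then
$\ham(D)\equiv0\pmod p$ by Lemma~\ref{subdiv}, and we return $\Gamma_0$.
\endproof

\subsection{Complexity of the point count}

Recall that $\ModP$ is the class of languages of the form
$\{x: f(x)\not\equiv0\pmod p\}$, with $f\in\shP$. For $p=2$ it is the class
$\oplus\mathrm P$.

\begin{cor}\label{hardcor}
Consider primitive graphs $\Gamma$ of valence at most five.
\begin{enumerate}
\item For every fixed prime $p$, deciding whether $c_2^{(p)}(\Gamma)\ne0$ is
$\ModP$-complete under polynomial time many-one reductions.
\item More generally, for every fixed power $q$ of $p$, deciding whether the
number of zeros of $\Psi_\Gamma$ over $\F_q$ is nonzero modulo $pq^2$ is
$\ModP$-complete.
\item Computing $c_2^{(p)}(\Gamma)$ from $\Gamma$ and $p$, with $p$ written in
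unary, is $\shP$-hard under polynomial time Turing reductions.
\end{enumerate}
\end{cor}

\proof
By Proposition~\ref{coeffprop}, the conditions in (1) and (2) are equivalent.
They say that the number of covering tuples is not divisible by $p$, so both
problems belong to $\ModP$.

Every problem in $\shP$ has a parsimonious reduction to counting Hamiltonian
cycles in directed graphs in which each vertex meets at most three arcs
\cite{MIT}. Such a graph either has a vertex of in-degree or out-degree zero,
in which case we use $\Gamma_0$, or satisfies the hypothesis of
Theorem~\ref{mainthm}. This proves (1) and (2).

For (3), note that $\ham(D)\le2^N$ if $D$ has $N$ vertices and out-degrees at
most two. By Chebyshev's estimate and the Chinese remainder theorem, $\ham(D)$
can be recovered from its residues modulo primes of size $O(N)$. These
residues are given by \eqref{maineq}.
\endproof

By the theorem of Valiant and Vazirani \cite{VV}, a polynomial time algorithm
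for $c_2^{(p)}$ on primitive graphs, at even one prime $p$, would imply
$\mathrm{NP}=\mathrm{RP}$.

\subsection{The case of valence four}

The vertices of valence five in $\Gamma_\cN$ are the vertices of the zigzag to
which the nodes are matched. The matching edges produce the factors
$\det(X_i)^r$, which allow us to work with matrices of rank one. We do not know
how to obtain the same effect in a graph of valence at most four. Whether
Corollary~\ref{hardcor} holds for primitive $\phi^4$ graphs remains open.

\end{document}
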